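# A short proof of the two-bubble threshold theorem for equivariant wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jendrej and Lawrie classified the degree-zero $k$-equivariant wave maps $\mathbb R^{1+2}\to\mathbb S^2$, $k\ge2$, whose energy is twice that of the harmonic map. We give a short proof of their theorem, including the concentration rates. It assumes only the local Cauchy theory. It uses no profile decomposition, no sub-threshold theorem, no form of soliton resolution, and no orthogonality conditions.

## 1. Introduction

Fix an integer $k\ge2$ and consider

$$\psi_{tt}-\psi_{rr}-\frac1r\psi_r+\frac{f(\psi)}{r^2}=0,\qquad f(\psi)=k^2\sin\psi\cos\psi. \tag{1}$$

The conserved energy is

$$E=\frac12\int_0^\infty\Big(\psi_t^2+\psi_r^2+\frac{k^2\sin^2\psi}{r^2}\Big)r\,dr .$$

The energy in [JL1] is $2\pi E$. The harmonic maps $Q_\lambda(r)=2\arctan\big((r/\lambda)^k\big)$ have $E=2k$.

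Let $\mathcal H_0$ be the space of finite-energy pairs $(\psi,\psi_t)$ with $\psi(0)=\psi(\infty)=0$. Its squared norm is $\int_0^\infty(\psi_t^2+\psi_r^2+k^2r^{-2}\psi^2)\,r\,dr$. A solution *scatters forward* if it exists for all large $t$ and, as $t\to+\infty$, approaches in $\mathcal H_0$ a solution of (1) with $f(\psi)$ replaced by $k^2\psi$. Backward scattering is defined likewise. Implicit constants depend only on $k$.

**Theorem 1** (Jendrej–Lawrie [JL1]). *Let $\psi$ be a maximal solution of (1) in $\mathcal H_0$ with $E=4k$. Then $\psi$ is defined for all $t\in\mathbb R$ and scatters in at least one time direction. If it does not scatter forward, there are $\iota\in\{\pm1\}$ and positive $C^1$ functions $\lambda,\mu$ such that, as $t\to+\infty$,*

$$\big\|\big(\psi-\iota(Q_{\lambda}-Q_{\mu}),\psi_t\big)\big\|_{\mathcal H_0}\to0,\qquad \lambda\to0,\qquad \mu\to\mu_0\in(0,\infty).$$

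*After rescaling so that $\mu_0=1$, for large $t$ we have*

$$\lambda(t)\simeq t^{-2/(k-2)}\quad(k\ge3),\qquad e^{-Ct}\le\lambda(t)\le e^{-t/C}\quad(k=2).$$

*The analogous statements hold backward in time.*

### Previous work

The proof in [JL1] relies on:

- scattering for $E<4k$ [CKLS];
- sequential soliton resolution [C, JK];
- linear and nonlinear profile decompositions [BG];
- a modulation analysis with orthogonality conditions, a corrected scale, and the coercivity and localized virial operator estimates of [J].

Jendrej and Lawrie later proved soliton resolution in continuous time, first for two bubbles [JL2] and then in general [JL4]. The latter paper also excludes nonstationary solutions that are pure multi-bubbles in both time directions. This gives another route to much of Theorem 1, but it extends the same machinery. For $k\ge4$ the two-bubble solution constructed in [J] is unique up to symmetries [JL3]. The threshold problem for $k=1$ was treated by Rodriguez [R]. We know of no earlier proof of Theorem 1 that avoids the tools listed above.

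### What is new

The contribution of this paper is the proof. We measure the distance to a two-bubble by

$$\delta(t)=\pi-\|\psi(t)\|_{L^\infty}.$$

We define the scales $\lambda(t),\mu(t)$ at all times by explicit averages of the energy distribution, so that $|\lambda'|+|\mu'|\lesssim\delta$ is immediate. We then show that every threshold solution satisfies, on every time interval,

$$\int_{t_1}^{t_2}\delta\,dt\ \lesssim\ \Big(\max_{[t_1,t_2]}\mu\Big)\Big(\delta(t_1)^{2/k}+\delta(t_2)^{2/k}\Big). \tag{$*$}$$

Theorem 1 follows quickly from $(*)$ and a scattering criterion. There are three ingredients.

1. **Away from two-bubbles (§3).** We add the $H^1$-gradient of the static energy to a slowly truncated virial multiplier. This replaces concentration-compactness. The only compactness argument left is a weak limit of functions of one variable.
2. **Scattering (§4).** The estimate of §3 and two Morawetz identities show that $\psi$ scatters if $\delta$ stays bounded below. This replaces sequential soliton resolution, and it also reproves the sub-threshold theorem.
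3. **Near two-bubbles (§5).** A first-order ODE gives the decomposition. The exact nonlinear virial identity then gives monotonicity, with no coercivity estimate for the linearized operator.

Several ideas are borrowed. Concluding from an inequality like $(*)$ follows Duyckaerts and Merle [DM]. The functional $W$ of §5 is a simplified relative of the corrected momentum of [JL1], which goes back to [J, RS]. Pairing the velocity with the energy gradient is a device from damped wave equations [HJ], and here it plays the role of the multiplier of [JK]. Identity (7) is Bogomol'nyi's factorization. Inequality (11) comes from [CTZ, STZ1]. The statement of Proposition 3 is due to Côte [C] for $k\le2$.

## 2. Preliminaries

### Local theory

The substitution $u=\psi/r$ identifies $\mathcal H_0$ with radial $\dot H^1\times L^2(\mathbb R^4)$. It turns (1) into

$$u_{tt}-\Delta u+(k^2-1)r^{-2}u=F,\qquad F=r^{-3}\big(k^2ru-f(ru)\big),$$

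where $|F|\lesssim|u|^3$ and $|\partial_uF|\lesssim u^2$. Radial solutions of the linear equation with source $F$ satisfy the Strichartz estimate [PST]

$$\|u\|_{L^3_tL^6}+\|(u,u_t)\|_{L^\infty_t(\dot H^1\times L^2)}\lesssim\|(u,u_t)(0)\|_{\dot H^1\times L^2}+\|F\|_{L^1_tL^2}.$$

The usual contraction argument gives the following standard facts (see also [STZ2]). They are the only results we assume.

**(LT)** *Data in $\mathcal H_0$ have a unique maximal solution in $C((T_-,T_+);\mathcal H_0)$ with $\psi/r\in L^3_{t,\mathrm{loc}}L^6(\mathbb R^4)$. Its energy is conserved. If $\psi/r\in L^3([t_0,T_+);L^6(\mathbb R^4))$, then $T_+=\infty$ and $\psi$ scatters forward.*

### Identities

Put $x=\log r$ and $v=r\psi_t$. From now on, unmarked integrals are over $\mathbb R$ with respect to $dx$, $\|\cdot\|$ is the norm of $L^2(dx)$, and $H^1=H^1(\mathbb R,dx)$. The $\mathcal H_0$ norm is equivalent to $\|\psi\|_{H^1}+\|v\|$. Equation (1) becomes

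$$\partial_t(rv)=N(\psi):=\psi_{xx}-f(\psi). \tag{2}$$

Define

$$\rho=\tfrac12(v^2+\psi_x^2+k^2\sin^2\psi),\qquad m=v\psi_x,\qquad P=\rho-k^2\sin^2\psi .$$

Then $E=\int\rho$, $|m|\le\rho$, and

$$\partial_t\rho=\partial_x(m/r),\qquad \partial_t(rm)=\partial_xP-v^2. \tag{3}$$

These identities hold in distributions for finite-energy solutions. Indeed, locally in $r>0$ we have $\psi\in H^1_{t,r}$ and $\psi_{tt}-\psi_{rr}\in L^2_{t,r}$, so one can mollify in $(t,r)$.

Let $a(t,x)$ be $C^1$, with $a,a_x,ra,ra_t$ bounded on compact time intervals. Let $\Theta\in C_tH^1$ with $r\Theta\in C^1_tL^2$. Test the second identity in (3) with $a$, and (2) with $\Theta$. Inserting a cutoff to $|x|\lesssim n$ and letting $n\to\infty$, we obtain

$$\frac d{dt}\Big[-\int rv\,(a\psi_x+\Theta)\Big]=\int\Big(av^2+a_xP+\psi_x\Theta_x+f(\psi)\Theta-rv\,(a_t\psi_x+\Theta_t)\Big). \tag{4}$$

Let $\mathcal E(t,r)=\int_{-\infty}^{\log r}\rho\,dx$ be the energy inside radius $r$. By (3) and conservation of energy, $\partial_t\mathcal E=m/r$, while $\partial_r\mathcal E=\rho/r$. Hence $|\partial_t\mathcal E|\le\partial_r\mathcal E$, and so

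$$\mathcal E(t,r)\le\mathcal E(s,r+|t-s|). \tag{5}$$

Since $k|\psi_x\sin\psi|\le\rho$, we also have

$$k\,|\cos\psi(t,r)-\cos\psi(t,r')|\le|\mathcal E(t,r)-\mathcal E(t,r')|,\qquad 0\le r,r'\le\infty. \tag{6}$$

### The quantity $\delta$

Assume $E\le4k$ and fix a time. Given $y\in\mathbb R$, set $w=\psi_x-k\sin\psi$ for $x<y$ and $w=\psi_x+k\sin\psi$ for $x>y$. Expanding the squares gives

$$\|v\|^2+\|w\|^2=2E-4k\big(1-\cos\psi|_{x=y}\big). \tag{7}$$

If $|\psi|=\pi$ at $y$, then $w=0$, and ODE uniqueness gives $|\psi|\equiv\pi$, which is impossible. Thus $0<\delta\le\pi$. Also, $\delta$ is continuous in $t$.

From now on $y$ is a point where $|\psi|$ is maximal. The right side of (7) is then at most $4k(1-\cos\delta)\le2k\delta^2$. Since $w$ is one of the two factors of $\psi_x^2-k^2\sin^2\psi$, we get

$$\|v\|+\|w\|+\int|m|+\int|P|\lesssim\delta. \tag{8}$$

## 3. Away from two-bubbles

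**Proposition 2.** *Let $E\le4k$ and $\eta,\varepsilon>0$. There is $C=C(k,\eta,\varepsilon)$ such that, for every $R>0$ and every interval $J=[t_1,t_2]$ in the lifespan,*

$$\big|\{t\in J:\ \delta(t)\ge\eta,\ \mathcal E(t,R)\ge\eta\}\big|\le\varepsilon\int_J\delta\,dt+CR\big(\delta(t_1)+\delta(t_2)\big).$$

*Proof.* By scaling, take $R=1$. Let $G(x)=\frac14e^{-2|x|}$ be the kernel of $(4-\partial_x^2)^{-1}$, and set

$$\varphi=-G*N(\psi)=\psi-G*\big(4\psi-f(\psi)\big).$$

Equivalently,

$$\int\big(\psi_x\Theta_x+f(\psi)\Theta\big)=\int\big(\varphi_x\Theta_x+4\varphi\Theta\big)\qquad\text{for all }\Theta\in H^1. \tag{9}$$

Taking $\Theta=\varphi$ shows that $\|\varphi\|_{H^1}\lesssim1$. Put

$$b=\frac1{1+r},\qquad D=\int b\,(v^2+\varphi_x^2+\varphi^2).$$

*Step 1: an upper bound for the time integral of $D$.* Since $|b_x|\le b$, identity (9) gives

$$\int\big(\psi_x(b\varphi)_x+f(\psi)b\varphi\big)\ge\frac12\int b\,(\varphi_x^2+\varphi^2).$$

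Differentiating the definition of $\varphi$ in time gives

$$r\varphi_t=v-(e^xG)*\big((4-f'(\psi))v\big)\in C_tL^2.$$

We have $e^xG(x)\le e^{-|x|}$ and $\sqrt{b(x)}\le e^{|x-x'|/2}\sqrt{b(x')}$. Young's inequality therefore yields $\|\sqrt b\,r\varphi_t\|\le C_1\|\sqrt b\,v\|$, with $C_1=C_1(k)$.

For $L\ge1$ let

$$a(x)=\frac{C_1+1}{L}\int_0^Lb(x-s)\,ds,\qquad Y=-\int rv\,(a\psi_x+b\varphi).$$

As $b$ is decreasing, $a\ge(C_1+1)b$. Moreover $|a_x|\lesssim1/L$ and $ra\lesssim e^L$. By (4) and (8),

$$Y'\ge\tfrac12D-C\delta/L,\qquad |Y|\lesssim e^L\delta.$$

Hence

$$\int_JD\,dt\lesssim\frac1L\int_J\delta\,dt+e^L\big(\delta(t_1)+\delta(t_2)\big). \tag{10}$$

*Step 2: if $\delta\ge\eta$ and $\mathcal E(t,1)\ge\eta$, then $D\ge c(k,\eta)>0$.* Otherwise there are pairs $(\psi_n,v_n)$ with energy at most $4k$ that satisfy both conditions and have $D_n\to0$. Since $|\psi_n|\le\pi-\eta$, the sequence $\psi_n$ is bounded in $H^1$. For every $A$, we have $v_n\to0$ in $L^2(-\infty,A)$ and $\varphi_n\to0$ in $H^1(-\infty,A)$.

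Take any $x_n\le1$. A subsequence of $\psi_n(\cdot+x_n)$ converges weakly in $H^1$ and locally uniformly to some $\psi_*$ with $\|\psi_*\|_\infty<\pi$. By (9), $N(\psi_*)=0$. Thus $(\partial_x\psi_*)^2-k^2\sin^2\psi_*$ is constant and integrable, hence zero. Evaluating it at a maximum of $|\psi_*|$ gives $\psi_*=0$. Therefore $\psi_n\to0$ uniformly on $x\le1$.

Now use (9) with $\Theta=\zeta\psi_n$, where $\zeta\ge0$ is smooth, equals $1$ for $x\le0$, and vanishes for $x\ge1$. The right side tends to zero, and so does $\int\zeta'\psi_n\partial_x\psi_n$. Hence

$$\int\zeta\big((\partial_x\psi_n)^2+\psi_nf(\psi_n)\big)\to0.$$

Since $sf(s)\ge s^2$ for small $s$, the energy in $x\le0$ tends to zero. This is a contradiction.

The proposition follows from Step 2 and (10) by choosing $L$ large. ∎

## 4. A scattering criterion

**Proposition 3.** *If $E\le4k$ and $\liminf_{t\to T_+}\delta(t)>0$, then $\psi$ scatters forward.*

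*Proof.* If $T_+=\infty$, put $T_*=\infty$. Otherwise replace $t$ by $T_+-t$ and put $T_*=0$. We work on a one-sided neighbourhood $I\subset(0,\infty)$ of $T_*$ on which $\delta\ge\eta_0>0$. There $\|\psi\|_{H^1}$ is bounded. By (LT), it suffices to show that $\psi/r\in L^3_tL^6(\mathbb R^4)$ near $T_*$.

*Step 1: the self-similar region.* Rewrite the second identity in (3) as

$$\partial_tm=\partial_x(\rho/r)+\ell/r,\qquad \ell=\rho-v^2-2f(\psi)\psi_x.$$

We have

$$\rho^2-m^2=(\rho-v^2)^2+k^2v^2\sin^2\psi=(\rho-\psi_x^2)^2+k^2\psi_x^2\sin^2\psi$$

and $(1-z^2)(\rho^2-m^2)=(\rho+zm)^2-(z\rho+m)^2$. Consequently

$$|\ell|\le3k\sqrt{\rho^2-m^2}\le\frac{3k\,(\rho+zm)}{\sqrt{1-z^2}}\qquad(0<z<1). \tag{11}$$

Take $z=r/t$ and

$$p(z)=\Big(\frac z{1+\sqrt{1-z^2}}\Big)^{6k}\in(0,1),\qquad\text{so that}\qquad p'=\frac{6k\,p}{z\sqrt{1-z^2}}.$$

Let $\zeta=\zeta(t-r)$, where $\zeta$ is smooth and nondecreasing, vanishes on $(-\infty,\kappa/2]$, and equals $1$ on $[\kappa,\infty)$. For $t>\kappa$,

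$$\begin{aligned}\frac d{dt}\int\zeta\,(\rho-pm)&=\int\zeta'(1-p)(\rho+m)+\frac1t\int\zeta\Big(p'(\rho+zm)-\frac pz\,\ell\Big)\\&\ge\frac1{2t}\int\zeta\,p'(z)(1-z)\rho .\end{aligned}$$

No boundary term arises at $r=0$, because energy is conserved and $p=O(z^2)$. The differentiated integral lies in $[0,2E]$. Integrating in time and letting $\kappa\to0$, we find

$$\int_I\big(\mathcal E(t,\beta t)-\mathcal E(t,\alpha t)\big)\frac{dt}t<\infty\qquad\text{for all }0<\alpha<\beta<1. \tag{12}$$

*Step 2: $\mathcal E(t,\theta t)\to0$ as $t\to T_*$, for each $\theta\in(0,1)$.* Suppose instead that $\mathcal E(t_n,\theta t_n)\ge2\eta$, where $t_n\to T_*$ and $0<\eta\le\eta_0$. Let $J_n=[t_n,2t_n]$ and $\beta=(1+\theta)/2$. By (5), $\mathcal E(t,\beta t)\ge2\eta$ on $J_n$.

Apply Proposition 2 on $J_n$ with $\varepsilon=1/(4\pi)$ and $R=2\alpha t_n$. For a small $\alpha<\beta$ independent of $n$, it shows that $\mathcal E(t,\alpha t)<\eta$ on at least half of $J_n$. So each $J_n$ contributes at least $\eta/4$ to the convergent integral (12), a contradiction.

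*Step 3: for $t$ near $T_*$ we have $|\psi|\le1$ on $r<r_*$, where $r_*>0$ is fixed, and $r_*=\infty$ if $T_*=\infty$.* By Step 2 and (6), $\psi\to0$ uniformly on $r\le\theta t$. By Cauchy–Schwarz,

$$|\psi(t,r)-\psi(t,r')|\lesssim|\log(r/r')|^{1/2}.$$

Fixing $\theta$ close to $1$, we get $|\psi|\le\frac12$ on $r\le t/\theta$ for $t$ near $T_*$.

If $T_*=\infty$, then (5) gives $\mathcal E(t,t/\theta)\to E$. By (6), $\psi\to0$ uniformly on $r\ge t/\theta$.

If $T_*=0$, then by (5) $\mathcal E(t,t)$ decreases to a limit $E_0$ as $t\downarrow0$. Choose $s$, and then $r_*>0$, with $\mathcal E(s,s+r_*)\le E_0+\frac12$. For $t\le s$, (5) gives $\mathcal E(t,r_*)\le\mathcal E(t,t)+\frac12$. By (6), for small $t$ and $t\le r\le r_*$ we have $\cos\psi\ge\cos\frac12-\frac14>\cos1$.

*Step 4: the classical Morawetz estimate.* Apply (4) with $a=1/(r+\kappa)$ and $\Theta=-\frac12a_x\psi$. The functional $M=-\int rv\,(a\psi_x+\Theta)$ is bounded uniformly in $t\in I$ and $\kappa>0$, and

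$$M'=\int\Big((a+a_x)v^2-\tfrac12a_x\big(k^2\sin^2\psi+\psi f(\psi)\big)+\tfrac14a_{xxx}\psi^2\Big).$$

Here $a_x=-r/(r+\kappa)^2$ and $a+a_x\ge0$. Also $a_{xxx}=a_x\big(1-6\kappa r/(r+\kappa)^2\big)$, so $|a_{xxx}|\le|a_x|$.

Where $|\psi|\le1$, we have $\psi f(\psi)\ge0$ and $\frac12k^2\sin^2\psi\ge\frac54\psi^2$. Thus, near $T_*$,

$$M'\ge\int\frac{r\,\psi^2}{(r+\kappa)^2}-\frac C{r_*}.$$

The last term vanishes if $T_*=\infty$, and is integrable in time if $T_*=0$. Letting $\kappa\to0$, we see that $B(t)=\int\psi^2/r$ is integrable near $T_*$.

Finally, let $A(t)=\int\psi^6/r^2$. This is a constant multiple of $\|\psi/r\|_{L^6(\mathbb R^4)}^6$, and it is finite for almost every $t$. We have

$$\sup_r\frac{\psi^4}r\le4\int\frac{|\psi|^3|\psi_x|}r\lesssim A^{1/2}.$$

Hence $A\lesssim A^{1/2}B$. So $A^{1/2}\lesssim B$ is integrable near $T_*$, as required. ∎

*Remark.* If $E<4k$, then (7) gives $1+\cos\delta\le E/(2k)<2$. So Proposition 3 contains the sub-threshold theorem of [CKLS] for $k\ge2$.

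## 5. Near two-bubbles

From now on $E=4k$. We use the formulas

$$\partial_xQ_\lambda=k\sin Q_\lambda=\frac k{\cosh k(x-\log\lambda)},\qquad \cos Q_\lambda=-\tanh k(x-\log\lambda).$$

The energy of $Q_1$ inside radius $r$ is $\mathcal E_Q(r)=2kr^{2k}/(1+r^{2k})$.

Fix a smooth nonincreasing function $\chi$ that is constant on $(-\infty,k/2]$ and zero on $[k,\infty)$. Normalize it by $\int_0^\infty\chi(\mathcal E_Q(r))\,dr=1$. Since $\mathcal E_Q(1)=k$, this forces $\chi(0)>1$. For every $t$ in the lifespan define

$$\lambda(t)=\int_0^\infty\chi\big(\mathcal E(t,r)\big)\,dr,\qquad \mu(t)=\int_0^\infty\chi\big(\mathcal E(t,r)-2k\big)\,dr,\qquad \sigma=\frac\lambda\mu .$$

These functions are $C^1$, with $\lambda'=\int\chi'(\mathcal E)\,m$ and $\mu'=\int\chi'(\mathcal E-2k)\,m$. We have

$$0<\lambda\le\mu<\infty,\qquad |\lambda'|+|\mu'|\lesssim\delta,\qquad \mathcal E(t,\mu(t))>2k. \tag{13}$$

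The derivative bound follows from (8). The last inequality holds because otherwise $\mu\ge\chi(0)\mu$.

**Lemma 4.** *If $\delta$ is sufficiently small, there is a sign $\iota$ such that $g=\iota\psi-(Q_\lambda-Q_\mu)$ satisfies*

$$\|g\|_{H^1}\lesssim\delta,\qquad\text{and moreover}\qquad \delta\simeq\sigma^{k/2}.$$

*The sign is constant on any time interval on which $\delta$ stays this small.*

*Proof.* Replacing $\psi$ by $-\psi$ if necessary, assume $\psi=\pi-\delta$ at $x=y$. Choose $x_1<y<x_2$ at which $\psi=\pi/2$, and put $r_j=e^{x_j}$.

On $x\le y$, the function $h=\psi-Q_{r_1}$ satisfies $h(x_1)=0$ and $h_x=k\cos(Q_{r_1})h+w+O(h^2)$. Therefore

$$h(x)=\int_{x_1}^x\frac{\cosh k(s-x_1)}{\cosh k(x-x_1)}\,\big(w+O(h^2)\big)(s)\,ds.$$

The kernel is at most $2e^{-k|x-s|}$. For a compact interval $I\subset(-\infty,y]$ containing $x_1$, put $n(I)=\|h\|_{L^\infty(I)}+\|h\|_{H^1(I)}$. Young's inequality, the ODE and (8) give

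$$n(I)\lesssim\delta+n(I)^2.$$

Enlarging $I$ continuously from $\{x_1\}$, we get $n(I)\lesssim\delta$ for all such $I$. By reflection, the same bound holds for $\psi-(\pi-Q_{r_2})$ on $x\ge y$.

Evaluating both bounds at $y$ gives $e^{-k(y-x_1)}+e^{-k(x_2-y)}\lesssim\delta$. So $Q_{r_2}$ is $O(\delta)$ in $H^1(-\infty,y)$, and $\pi-Q_{r_1}$ is $O(\delta)$ in $H^1(y,\infty)$. Hence

$$\|\psi-Q_{r_1}+Q_{r_2}\|_{H^1}\lesssim\delta,\qquad (r_1/r_2)^k\lesssim\delta^2. \tag{14}$$

The two half-line bounds, together with $\|v\|\lesssim\delta$ and $E=4k$, also give

$$\mathcal E(t,r)=\begin{cases}\mathcal E_Q(r/r_1)+O(\delta),&r\le e^y,\\ 2k+\mathcal E_Q(r/r_2)+O(\delta),&r\ge e^y.\end{cases}$$

Thus $\chi(\mathcal E)-\chi(\mathcal E_Q(r/r_1))$ is $O(\delta)$ and vanishes for $r\ge2r_1$. Likewise $\chi(\mathcal E-2k)-\chi(\mathcal E_Q(r/r_2))$ is $O(\delta)$ and vanishes outside $e^y\le r\le2r_2$. Integrating in $r$ gives

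$$\lambda=r_1(1+O(\delta)),\qquad \mu=r_2(1+O(\delta)).$$

So (14) yields $\|g\|_{H^1}\lesssim\delta$ and $\sigma^{k/2}\lesssim\delta$.

For the reverse inequality, consider the $x$-interval of length $K$ centred at $\frac12\log(\lambda\mu)$. If $K=K(k)$ is large, it contains a point where $|g|\le\|g\|/\sqrt K\le\delta/2$. At that point

$$\delta\le\pi-\psi\le2(\lambda/r)^k+2(r/\mu)^k+\delta/2\le4e^{kK}\sigma^{k/2}+\delta/2.$$

Hence $\delta\lesssim\sigma^{k/2}$.

Finally, $\max(\iota\psi)=\pi-\delta$ while $\max(-\iota\psi)\lesssim\delta$. So $\iota$ is locally constant in time, by continuity. ∎

**Proposition 5.** *There is $\delta_0=\delta_0(k)\in(0,1)$ such that Lemma 4 applies when $\delta\le\delta_0$, and the following holds. If $\delta\le\delta_0$ on $[s_1,s_2]$, then*

$$\int_{s_1}^{s_2}\delta\,dt\lesssim\lambda(s_1)+\lambda(s_2).$$

*Proof.* Assume $\iota=1$ and write

$$U=Q_\lambda-Q_\mu,\qquad \psi=U+g,\qquad \Lambda_1=\partial_xQ_\lambda,\qquad \Lambda_2=\partial_xQ_\mu.$$

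Note that $0<\Lambda_1\le2k(\lambda/r)^k$ and $0<\Lambda_2\le2k(r/\mu)^k$. In particular $\Lambda_1\Lambda_2\lesssim\sigma^k$.

Fix a smooth $a_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Set $a=a_0\big((x-\log\lambda)/L\big)$, with $L\ge1$ to be chosen. Thus $a=1$ for $r\le e^L\lambda$, and $a=0$ for $r\ge e^{2L}\lambda$. Define

$$W=-\int rv\,(\Lambda_1+ag_x).$$

We claim that, for $L$ large and then $\delta_0$ small,

$$|W|\lesssim\lambda\delta,\qquad W'\gtrsim\delta^2. \tag{15}$$

Since $k\ge2$, we have $\|r\Lambda_1\|\lesssim\lambda$. Also $\|rag_x\|\lesssim e^{2L}\lambda\delta$. This gives the first bound once $e^{2L}\delta_0\le1$.

For the second, write $\Lambda_1+ag_x=a\psi_x+\Theta$ with $\Theta=(1-a)\Lambda_1+a\Lambda_2$. By (4),

$$W'=\int\big(a+\tfrac12a_x\big)v^2-\int rv\,\big(a_tg_x+(1-a)\partial_t\Lambda_1+a\,\partial_t\Lambda_2\big)+S(g), \tag{16}$$

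where

$$S(g)=\int\Big(\tfrac12a_x\big(\psi_x^2-k^2\sin^2\psi\big)+\psi_x\Theta_x+f(\psi)\Theta\Big),\qquad\psi=U+g.$$

*The first two terms.* The first integral in (16) is at least $-C\delta^2/L$. By (13),

$$|a_t|\lesssim\delta/\lambda,\qquad |\partial_t\Lambda_1|\lesssim\delta\Lambda_1/\lambda,\qquad |\partial_t\Lambda_2|\lesssim\delta\Lambda_2/\mu.$$

By Cauchy–Schwarz, the second integral is therefore $O\big(\delta^2(e^{2L}\delta+e^{-(k-1)L}+e^{2L}\sigma)\big)$.

*The term $S$.* Regard $S$ as a function of $g\in H^1$, with $U$, $a$ and $\Theta$ fixed. The term $\psi_x\Theta_x$ is affine in $g$, so Taylor's formula gives

$$|S(g)-S(0)-S'(0)g|\lesssim\big(\|a_x\|_\infty+\|\Theta\|_\infty\big)\|g\|_{H^1}^2\lesssim\big(L^{-1}+e^{2L}\sigma\big)\delta^2.$$

To compute $S(0)$ and $S'(0)$, take $g\in C_c^\infty$ and integrate by parts:

$$S(g)=-\int N(U+g)\,(\Lambda_1+ag_x).$$

The addition formulas give

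$$N(U)=f(Q_\lambda)-f(Q_\mu)-f(U)=-2\Lambda_1\Lambda_2\sin U.$$

Therefore

$$S(0)=2\int\Lambda_1^2\Lambda_2\sin U\gtrsim\sigma^k\simeq\delta^2.$$

Indeed, the integrand is positive because $0<U<\pi$, and it is $\gtrsim\sigma^k$ on $\lambda\le r\le2\lambda$.

Next, $\partial_x^2\Lambda_1=f'(Q_\lambda)\Lambda_1$, so

$$\begin{aligned}S'(0)g&=\int\Big(\big(f'(U)-f'(Q_\lambda)\big)\Lambda_1g-aN(U)g_x\Big)\\&=2\int\Lambda_1\Lambda_2\big(kg\sin(Q_\lambda+U)+ag_x\sin U\big).\end{aligned}$$

By density this holds for all $g\in H^1$. Both sines are $O(\Lambda_1+\Lambda_2)$, hence bounded in $L^2$. Thus $|S'(0)g|\lesssim\sigma^k\|g\|_{H^1}\lesssim\delta^3$.

Altogether,

$$W'\ge\delta^2\big(c-C/L-Ce^{2L}(\delta+\sigma)\big),$$

with $c,C>0$ independent of $L$ and $\delta_0$. Choosing $L$ large and then $\delta_0$ small proves (15).

*Integration.* Let $\gamma=2/(k+2)$ and $Z=\mu^{1-\gamma}|W|^\gamma\operatorname{sgn}W$. By (15) and Lemma 4,

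$$|W|/\mu\lesssim\sigma\delta\simeq\sigma^{1/\gamma}\simeq\delta^{1/(1-\gamma)}.$$

In particular $|Z|\lesssim\lambda$. The function $W$ is strictly increasing, so it vanishes at most once. Elsewhere, after decreasing $\delta_0$ if necessary,

$$Z'=\gamma\Big(\frac\mu{|W|}\Big)^{1-\gamma}W'+(1-\gamma)\frac{\mu'}\mu Z\ \ge\ c\delta-C\sigma\delta\ \gtrsim\ \delta.$$

Since $Z$ is continuous, integrating over $[s_1,s_2]$ finishes the proof. ∎

## 6. Proof of Theorem 1

### Proof of $(*)$

There are $c>0$ and $\eta\in(0,\delta_0)$, depending only on $k$, such that for all $s,t$ in the lifespan,

$$\delta(s)=\delta_0\ \text{ and }\ |t-s|\le c\lambda(s)\quad\Longrightarrow\quad\delta(t)\ge\eta. \tag{17}$$

Indeed, $\sigma(s)\gtrsim1$ by Lemma 4, and (13) gives $\sigma(t)\ge\sigma(s)/4$ if $c$ is small. Then either $\delta(t)>\delta_0$ or $\delta(t)\simeq\sigma(t)^{k/2}\gtrsim1$.

Let $J=[t_1,t_2]$, and put

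$$R=\max_J\mu,\qquad \Gamma=\{t\in J:\delta(t)\ge\eta\},\qquad d=\delta(t_1)^{2/k}+\delta(t_2)^{2/k}.$$

The set $J\setminus\Gamma$ is covered by those components $I$ of $\{t\in J:\delta(t)<\delta_0\}$ that are not contained in $\Gamma$. Let $s_1<s_2$ be the endpoints of such a component. Proposition 5 gives $\int_I\delta\,dt\lesssim\lambda(s_1)+\lambda(s_2)$. For each $j\in\{1,2\}$ there are two cases.

- If $s_j=t_j$, then $\lambda(s_j)\lesssim R\,\delta(t_j)^{2/k}$ by Lemma 4. This happens for at most one component.
- Otherwise $\delta(s_j)=\delta_0$. Since $I$ contains a time with $\delta<\eta$, (17) gives $c\lambda(s_j)\le|I\cap\Gamma|$.

Summing over the components, and using $\delta\le\pi$ on $\Gamma$, we get

$$\int_J\delta\,dt\lesssim|\Gamma|+Rd.$$

By (13), $\mathcal E(t,R)>2k>\eta$ on $J$. Also $\delta\lesssim\delta^{2/k}$. So Proposition 2 gives

$$|\Gamma|\le\varepsilon\int_J\delta\,dt+C_\varepsilon Rd.$$

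Choosing $\varepsilon=\varepsilon(k)$ small proves $(*)$.

### Convergence to a two-bubble

Suppose that $\psi$ does not scatter forward. By Proposition 3, there are $t_n\uparrow T_+$ with $\delta(t_n)\to0$.

Fix $n$ large. For every $n'>n$, (13) and $(*)$ on $J=[t_n,t_{n'}]$ give

$$\max_J\mu-\min_J\mu\le C\int_J\delta\,dt\le\tfrac12\max_J\mu.$$

Hence $\frac12\mu(t_n)\le\mu\le2\mu(t_n)$ on $[t_n,T_+)$, and $\int_{t_n}^{T_+}\delta\,dt<\infty$. By (13), both scales have limits at $T_+$, and $\mu\to\mu_0\in(0,\infty)$. The limit of $\lambda$ is $0$, because $\sigma(t_{n'})\to0$ by Lemma 4.

So $\sigma(t)\to0$, and Lemma 4 excludes $\delta(t)=\delta_0$ for $t$ near $T_+$. By continuity, $\delta<\delta_0$ there, and hence $\delta\simeq\sigma^{k/2}\to0$. Lemma 4 and (8) now give, with a fixed sign $\iota$,

$$\big\|\big(\psi-\iota(Q_\lambda-Q_\mu),\psi_t\big)\big\|_{\mathcal H_0}\lesssim\delta\to0.$$

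### Global existence

Near $T_+$ we have $|\lambda'|\lesssim\sigma^{k/2}\le\lambda/\mu$. So $\log\lambda$ has bounded derivative and tends to $-\infty$. This forces $T_+=\infty$. The same arguments apply backward in time, so every threshold solution is global.

### Rates

Rescale so that $\mu_0=1$, and let $\Phi(t)=\int_t^\infty\delta\,ds$. Letting $t_2\to\infty$ in $(*)$ gives, for large $t$,

$$\Phi(t)\lesssim\delta(t)^{2/k}\simeq\lambda(t)\le\int_t^\infty|\lambda'|\,ds\lesssim\Phi(t).$$

Thus $\lambda\simeq\Phi$ and $-\Phi'=\delta\simeq\Phi^{k/2}$. Integrating gives the stated rates.

### Scattering in at least one direction

Suppose that $\psi$ scatters in neither direction. Then $\mu$ is bounded on $\mathbb R$, and $\delta(t)\to0$ as $t\to\pm\infty$. Letting $t_1\to-\infty$ and $t_2\to+\infty$ in $(*)$ gives $\int_{\mathbb R}\delta\,dt=0$. This contradicts $\delta>0$, and Theorem 1 is proved. ∎
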